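# The permuton limit of the Luce model from two Bernoulli sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borga, Chatterjee and Diaconis proved that Luce permutations whose weights converge to a profile have an explicit permuton limit. We give a short, self-contained proof under the same hypotheses. Stopping the exponential clocks at one deterministic time reduces the theorem to Chebyshev's inequality for two sums of independent Bernoulli variables. The same reduction gives an error bound of the optimal order $n^{-1/2}$, uniformly in the weights. We also give a short proof of the companion local limit theorem.

## 1. Introduction

For each $n$, let $\theta_1,\dots,\theta_n>0$ be weights, which may depend on $n$, and put $\theta_0=0$. Draw the labels $1,\dots,n$ without replacement, each time with probability proportional to weight. The draw order $a_1,\dots,a_n$ has probability

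$$
\prod_{j=1}^n\frac{\theta_{a_j}}{r_j},\qquad r_j=\theta_{a_j}+\dots+\theta_{a_n}. \tag{1}
$$

The *Luce permutation* $\sigma_n$ sends $i$ to the step at which label $i$ is drawn. Its *permuton* $\mu_n$ spreads mass $1/n$ uniformly over each of the squares

$$
\Big[\frac{i-1}{n},\frac in\Big]\times\Big[\frac{\sigma_n(i)-1}{n},\frac{\sigma_n(i)}{n}\Big],\qquad 1\le i\le n.
$$

Both marginals of $\mu_n$ are uniform on $[0,1]$.

Let $f$ be a measurable function on $[0,1]$ with $0<f<\infty$ almost everywhere, and set

$$
F(t)=1-\int_0^1e^{-tf(u)}\,du,\qquad t\ge0.
$$

Let $\mu$ be the law of $\big(U,F(E/f(U))\big)$, where $U$ is uniform on $[0,1]$ and $E$ is an independent exponential variable of rate 1.

**Theorem 1** (Borga–Chatterjee–Diaconis [2, Theorem 2.1]). *Suppose that $f_n(u):=\theta_{\lfloor nu\rfloor}$ converges to $f(u)$ for almost every $u$. Then $\mu_n\to\mu$ weakly, in probability. That is, $\int g\,d\mu_n\to\int g\,d\mu$ in probability for every continuous $g:[0,1]^2\to\mathbb R$.*

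### Previous work

The only proof of Theorem 1 that I know in the literature is the original one. Borga and Dubach [3] quote the theorem from [2]. The model is also discussed in Section 5.1 of the survey [4], a section I have not been able to consult.

The proof in [2] represents $\sigma_n(i)$ as the rank of an exponential clock. It then has four stages.

1. A second-moment argument reduces the theorem to the joint law of two randomly chosen points of the diagram.
2. Each rank is replaced by its conditional mean given its own clock. This uses Hoeffding's inequality, a union bound and the Borel–Cantelli lemma.
3. The two chosen points are decoupled.
4. The limiting law of the conditional mean, an integral involving the random ratio $f_n(\cdot)/f_n(U)$, is identified by two nested applications of dominated convergence.

One could instead use the characterization of permuton convergence by pattern densities [1, Theorem 2.5], but that moves the concentration argument into the cited theorem.

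### What is new

The main contribution is the proof in Section 2. It keeps the clocks and replaces all four stages by one deterministic inequality, (4) below, and the weak law of large numbers for independent Bernoulli variables. It estimates no individual rank, samples no points from the diagram, and uses no conditioning or exponential tail bound. It quotes no result about permutons or the Luce model.

Two short supplements follow. Neither is needed for Theorem 1.

- Section 3 derives from (4) a nonasymptotic error bound valid for all weights. No rate of permuton convergence is given in [2].
- Section 4 proves the local limit theorem [2, Theorem 3.3], including the limiting variance. One triangle inequality in $L^1$ replaces the original argument by Lusin's and Egorov's theorems.

The Berry–Esseen theorems of [2] are separate results and are not treated here.

### Credit for the ingredients

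The ingredients are classical. For the exponential representation, see Gordon [6] or [5, Theorem 2.1]. Comparing a sample of fixed size with a nested sample having independent inclusions goes back to Hájek [7]. Rosén [10] developed the asymptotics of inclusion probabilities and sample sums for weighted sampling without replacement. The fraction of clocks that have rung by time $t$, and its limit $F(t)$, are central to the work of Hattori and Hattori [8], who found the limiting joint law of weight and position for the move-to-front rule. The strip estimate used in (4) is the usual Lipschitz property of copulas [9, Theorem 2.2.4].

## 2. Proof of Theorem 1

**The clocks.** Let $T_1,\dots,T_n$ be independent exponential variables with rates $\theta_1,\dots,\theta_n$. Integrating their joint density in terms of the gaps $s_j$ between successive values gives

$$
\mathbb P(T_{a_1}<\dots<T_{a_n})=\prod_{j=1}^n\int_0^\infty\theta_{a_j}e^{-r_js_j}\,ds_j,
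$$

which equals (1). So we may take $\sigma_n(i)$ to be the rank of $T_i$ in increasing order.

Let $C_n(x,y)$ and $C(x,y)$ be the masses that $\mu_n$ and $\mu$ give to $[0,x]\times[0,y]$. We show that $C_n(x,y)\to C(x,y)$ in probability for all $x,y\in[0,1]$. For $y=1$ both equal $x$, so fix $y<1$.

Since $0<f<\infty$ almost everywhere, $F$ increases continuously and strictly from $F(0)=0$ to $F(\infty)=1$. Choose $t$ with $F(t)=y$, and define

$$
H_n(x)=\int_0^x\mathbf 1\{T_{\lceil nu\rceil}\le t\}\,du,\qquad
H(x)=\int_0^x\big(1-e^{-tf(u)}\big)\,du .
$$

**Stop the clocks at time $t$.** The event $F(E/f(U))\le y$ is the event $E\le tf(U)$. Hence

$$
C(x,y)=H(x),\qquad y=H(1). \tag{2}
$$

Exactly $nH_n(1)$ clocks have rung by time $t$, and they hold the lowest ranks. So the square in column $i$ lies below height $H_n(1)$ if $T_i\le t$, and above that height otherwise. Hence

$$
C_n\big(x,H_n(1)\big)=H_n(x). \tag{3}
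$$

A horizontal strip of height $h$ has $\mu_n$-mass $h$. Moving the height in (3) from $H_n(1)$ to $y=H(1)$ therefore gives

$$
\boxed{\;|C_n(x,y)-C(x,y)|\le|H_n(x)-H(x)|+|H_n(1)-H(1)|.\;} \tag{4}
$$

**The law of large numbers.** For each $x\in[0,1]$, the variable $H_n(x)$ is a sum of $n$ independent Bernoulli variables with coefficients in $[0,1/n]$. Its variance is at most $1/(4n)$. Its mean is

$$
\int_0^x\big(1-e^{-t\theta_{\lceil nu\rceil}}\big)\,du
=\int_0^x\big(1-e^{-tf_n(u)}\big)\,du+O(1/n)\;\longrightarrow\;H(x).
$$

The equality holds because replacing the ceiling by the floor translates a $[0,1]$-valued integrand by $1/n$. The limit is bounded convergence. By Chebyshev's inequality, both terms on the right of (4) tend to $0$ in probability. Thus $C_n(x,y)\to C(x,y)$ in probability.

**Conclusion.** The mass of a rectangle $(a,b]\times(c,d]$ is a signed sum of four values of the distribution function, so it too converges in probability. All the measures are carried by $(0,1]^2$. There, a continuous $g:[0,1]^2\to\mathbb R$ is a uniform limit of finite linear combinations of indicators of such rectangles. Hence $\int g\,d\mu_n\to\int g\,d\mu$ in probability. $\qquad\blacksquare$

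### Remarks

1. By (2), $C(1,y)=y$. This shows directly that $\mu$ has uniform marginals.
2. Convergence of $f_n$ to $f$ in measure is enough, since $|e^{-tf_n}-e^{-tf}|\le\min(1,t|f_n-f|)$.
3. Hoeffding's inequality gives $\mathbb P(|H_n(x)-\mathbb EH_n(x)|>\varepsilon)\le2e^{-2n\varepsilon^2}$. By (4), the probabilities $\mathbb P(|C_n(x,y)-C(x,y)|>\varepsilon)$ are then summable in $n$. Using rectangles with rational corners, we get $\mu_n\to\mu$ almost surely, however the $\sigma_n$ are coupled.

## 3. A rate of convergence

**Theorem 2.** *For every $n$, all positive weights, and every measurable $f$ with $0<f<\infty$ almost everywhere,*

$$
\mathbb E\sup_{x,y}|C_n(x,y)-C(x,y)|\le\frac{16}{\sqrt n}+2\Delta,
\qquad
\Delta=\int_0^1\frac{|\theta_{\lceil nu\rceil}-f(u)|}{\max(\theta_{\lceil nu\rceil},f(u))}\,du .
$$

*Proof.* Write $H_n(x,t)$ and $H(x,t)$ to show the dependence on $t$. By (4), it suffices to prove

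$$
\mathbb E\sup_{x,t}|H_n(x,t)-H(x,t)|\le \frac{8}{\sqrt n}+\Delta .
$$

For $0<a\le b$, convexity gives $e^{-ta}\le(1-a/b)+(a/b)e^{-tb}$. So $0\le e^{-ta}-e^{-tb}\le(b-a)/b$, and $|\mathbb EH_n-H|\le\Delta$ everywhere.

The function $H_n-\mathbb EH_n$ is affine in $x$ between multiples of $1/n$. Its supremum norm is therefore $D/n$, where

$$
D=\max_{k\le n}\,\sup_t\Big|\sum_{i\le k}\big(\mathbf 1\{T_i\le t\}-\mathbb P(T_i\le t)\big)\Big|.
$$

We bound $\mathbb ED$ by the standard symmetrization argument. Let $(T_i')$ be an independent copy of $(T_i)$, and let $\varepsilon_i$ be independent fair signs. By Jensen's inequality, replacing $\mathbb P(T_i\le t)$ by $\mathbf 1\{T_i'\le t\}$ can only increase $\mathbb ED$. Swapping $T_i$ and $T_i'$ preserves the joint law, so we may then multiply the $i$th summand by $\varepsilon_i$. The triangle inequality gives

$$
\mathbb ED\le2\,\mathbb E\max_{k\le n}M_k,\qquad
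M_k=\sup_t\Big|\sum_{i\le k}\varepsilon_i\mathbf 1\{T_i\le t\}\Big|.
$$

Condition on the clocks. Then $(M_k)$ is a maximum of finitely many absolute values of martingales, so it is a nonnegative submartingale. Listing the signs in increasing order of $T_i$ shows that $M_n$ is the maximal absolute value of an $n$-step simple random walk. Two applications of Doob's $L^2$ inequality give

$$
\big\|\max_kM_k\big\|_2\le2\|M_n\|_2\le4\sqrt n .
$$

Hence $\mathbb ED\le8\sqrt n$. $\qquad\blacksquare$

Taking $f(u)=\theta_{\lceil nu\rceil}$ makes $\Delta=0$. So every Luce permutation is within expected distance $16/\sqrt n$ of the permuton built from its own weights, however irregular they are.

For the Sukhatme weights $\theta_i=(n-i+1)/n$ and $f(u)=1-u$, we have $\Delta=\frac1{2n}\sum_{j\le n}1/j$. The bound is then at most $16/\sqrt n+(1+\log n)/n$.

The order $n^{-1/2}$ cannot be improved. For equal weights and even $n$, the variable $nC_n(\frac12,\frac12)$ is hypergeometric, and is asymptotically normal with variance asymptotic to $n/16$.

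## 4. The local limit

Fix a permutation $\pi$ of size $k$. Let $N_n$ count the $i\in\{0,\dots,n-k\}$ for which $\sigma_n(i+1),\dots,\sigma_n(i+k)$ are in the same relative order as $\pi$.

For $0\le h<k$, let $\zeta_h$ be the probability that a uniform permutation of size $2k-1$ has relative order $\pi$ both at positions $1,\dots,k$ and at positions $h+1,\dots,h+k$. In particular, $\zeta_0=1/k!$.

**Theorem 3** ([2, Theorem 3.3]). *Under the hypothesis of Theorem 1,*

$$
\frac{\mathbb EN_n}{n}\to\frac1{k!},\qquad
\frac{\operatorname{Var}N_n}{n}\to\frac1{k!}+\frac{1-2k}{(k!)^2}+2\sum_{h=1}^{k-1}\zeta_h .
$$

By Chebyshev's inequality, it follows that $N_n/n\to1/k!$ in probability for every $\pi$. This is the quenched Benjamini–Schramm convergence stated in [2].

*Proof.* Put $m=2k-1$. To avoid boundary cases, append weights $\theta_{n+1}=\dots=\theta_{n+m}=1$ with their own independent clocks, leaving $\sigma_n$ unchanged.

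Extend $g_n=e^{-f_n}$ and $g=e^{-f}$ by zero outside $[0,1]$. For $1\le r\le m$, bounded convergence and continuity of translation in $L^1(\mathbb R)$ give

$$
\|g_n(\cdot+r/n)-g\|_1\le\|g_n-g\|_1+\|g(\cdot+r/n)-g\|_1\to0. \tag{5}
$$

Let $I=\lfloor nU\rfloor$. Outside an event of probability at most $r/n$, we have $g_n(U+r/n)=e^{-\theta_{I+r}}$. So (5) implies that $\theta_{I+r}\to f(U)$ in probability. Since $I$ is uniform on $\{0,\dots,n-1\}$, every bounded continuous $\Phi:(0,\infty)^m\to\mathbb R$ satisfies

$$
\frac1n\sum_{i=0}^{n-1}\Phi(\theta_{i+1},\dots,\theta_{i+m})\to\mathbb E\,\Phi\big(f(U),\dots,f(U)\big). \tag{6}
$$

Let $X_i$ be the indicator that $T_{i+1},\dots,T_{i+k}$ have relative order $\pi$, so that $N_n=\sum_{i=0}^{n-k}X_i$. For $h\ge k$, the variables $X_i$ and $X_{i+h}$ are independent. Therefore

$$
\mathbb EN_n=\sum_{i=0}^{n-1}\mathbb EX_i+O(k),
$$

$$
\operatorname{Var}N_n=\sum_{i=0}^{n-1}\Big(\operatorname{Var}X_i+2\sum_{h=1}^{k-1}\operatorname{Cov}(X_i,X_{i+h})\Big)+O(k^2).
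$$

In both sums, the $i$th summand is determined by the law of the relative order of $T_{i+1},\dots,T_{i+m}$. By formula (1) for these $m$ clocks, it is a fixed bounded continuous function of $(\theta_{i+1},\dots,\theta_{i+m})$. When these weights are equal, the relative order is uniform, and the two summands equal

$$
\frac1{k!}\qquad\text{and}\qquad
\frac1{k!}-\frac1{(k!)^2}+2\sum_{h=1}^{k-1}\Big(\zeta_h-\frac1{(k!)^2}\Big).
$$

Applying (6) gives both limits. $\qquad\blacksquare$

Here too, convergence of $f_n$ in measure is enough.

This argument also avoids a gap in the original proof. Step 2 of the proof of [2, Theorem 3.3] takes a measurable set $K$ on which $f$ is continuous, and approximates it from inside by a finite union of intervals. That is not always possible. Take $f=1+\mathbf 1_A$, where both $A$ and its complement meet every interval in positive measure. This $f$ is the almost-everywhere limit of its averages over grid cells, so it is an admissible profile, but no such $K$ contains a nondegenerate interval. Inequality (5) needs no approximation of this kind.

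## References

[1] F. Bassino, M. Bouvel, V. Féray, L. Gerin, M. Maazoun and A. Pierrot, *Universal limits of substitution-closed permutation classes*, arXiv:1706.08333.

[2] J. Borga, S. Chatterjee and P. Diaconis, *Permuton and local limits for the Luce model*, arXiv:2509.07729 (2025).

[3] J. Borga and V. Dubach, *The longest increasing subsequences of Luce permutations and permutons*, arXiv:2610.30382 (2026).

[4] J. Borga, V. Féray and P. Winkler, *Permutons*, arXiv:2611.12104 (2026).

[5] S. Chatterjee, P. Diaconis and G. B. Kim, *Enumerative theory for the Tsetlin library*, J. Algebra 655 (2024), 139–162.

[6] L. Gordon, *Successive sampling in large finite populations*, Ann. Statist. 11 (1983), 702–706.

[7] J. Hájek, *Limiting distributions in simple random sampling from a finite population*, Publ. Math. Inst. Hungar. Acad. Sci. 5 (1960), 361–374.

[8] K. Hattori and T. Hattori, *Existence of an infinite particle limit of stochastic ranking process*, arXiv:0804.0321; and *Hydrodynamic limit of move-to-front rules and search cost probabilities*, arXiv:0908.3222.

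[9] R. B. Nelsen, *An Introduction to Copulas*, 2nd ed., Springer, 2006.

[10] B. Rosén, *Asymptotic theory for successive sampling with varying probabilities without replacement, I and II*, Ann. Math. Statist. 43 (1972), 373–397 and 748–776.
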